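\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Stable cycles of codimension two in Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a compact K\"ahler manifold and $V$ a cycle, or more generally a varifold, in $M$. Write $\MM(V)$ for its mass. Following Lawson and Simons \cite{ls}, call $V$ \emph{stable} if the flow $\phi_t$ of each smooth vector field satisfies
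$$\MM(\phi_{t\#}V)\geq \MM(V)\qquad\text{for all sufficiently small }|t|.$$
Local minimizers of mass, with integer or mod $p$ coefficients, are stable. Call $V$ \emph{weakly stable} if its first variation vanishes and its second variation is nonnegative. (For smooth submanifolds, many authors call this stable.) Wirtinger's inequality makes every complex subvariety stable, and it is natural to ask when there are no other stable cycles.

Lawson and Simons proved that there are no others in $\IC P^m$, in any codimension. The statement does not carry over to Hermitian symmetric spaces of higher rank. The real sphere $S^n$ in the complex quadric $Q^n$ is Lagrangian, yet it is weakly stable for $n\geq2$ \cite{t}, and it minimizes volume in its homology class for even $n$ \cite{gmm}. So the conclusion can fail in every codimension greater than two. There are positive results for two dimensional cycles: stable harmonic maps from closed surfaces to irreducible Hermitian symmetric spaces of compact type are holomorphic or antiholomorphic \cite{bbbr}. In codimension two, closed weakly stable submanifolds have been classified in $S^2\times S^2$ by Torralbo and Urbano \cite{tu}, and in products of two complex projective spaces by Ramirez-Luna \cite{rl}. We know of no such result for an irreducible space of rank at least two. Here we classify the stable cycles of codimension two in all of these spaces.

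\begin{theorem}\label{thm1}
Let $M$ be an irreducible Hermitian symmetric space of compact type, and let $V$ be a stable varifold of real codimension two in $M$. Then every plane in the support of $V$ is complex. An integral cycle of codimension two is stable if and only if it is a divisor, that is, an integer combination of complex hypersurfaces.

If instead $M$ has irreducible factors $(M_i,J_i)$, $1\le i\le r$, then every plane in the support of $V$ is complex for one of the structures $\pm J_1\oplus\cdots\oplus\pm J_r$.
\end{theorem}

The theorem needs no smoothness, orientability or rectifiability of $V$. Lawson and Simons average the second variation over the fields $JX$, with $X$ a Killing field. In higher rank this average is still nonpositive in codimension two, but its integrand vanishes on certain planes which are not complex. We therefore average the mass itself, over finite deformations by biholomorphisms $g$. The Jacobian of $g$ on a plane of codimension two is at most a linear function of $g^*\omega^{m-1}$, and the average of this form is fixed by its cohomology class. We then use that a Taylor coefficient of the energy which is nonnegative, and has nonpositive average over the Killing fields, must vanish. This device was used at all orders by Stern \cite{s} for Yang--Mills minimizers.

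For two large families, the second variation alone gives the conclusion. Let $Gr(p,q)$ denote the Grassmannian of $p$-planes in $\IC^{p+q}$.

\begin{theorem}\label{thm2}
Let $M$ be $Gr(p,q)$ with $p\neq q$, or $Q^n$ with $n\geq3$. Every closed, weakly stable, immersed minimal submanifold of real codimension two in $M$, orientable or not, is a complex hypersurface. The same holds for the regular part of any weakly stable varifold of codimension two.
\end{theorem}

The example $S^3\subset Q^3$ shows that the codimension cannot be increased. The proof combines the Jacobi equation for the fields $JX$ with the Codazzi equation. We do not know whether weak stability suffices in the remaining irreducible spaces. For those we prove only Theorem \ref{thm1}.

The averaging formula also applies to the Dirichlet energy. Ohnita \cite{o} showed that weakly stable harmonic maps from $\IC P^m$ are pluriharmonic. For local minimizers we obtain the same conclusion in every rank.

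\begin{theorem}\label{thm3}
Let $M$ be an irreducible Hermitian symmetric space of compact type and $N$ a Riemannian manifold. If a smooth map $f:M\to N$ minimizes the Dirichlet energy in a $C^1$ neighborhood of itself, then $f$ is pluriharmonic.
\end{theorem}

\section{Preliminaries}

Let $M=M_1\times\cdots\times M_r$ be a Hermitian symmetric space of compact type and complex dimension $m$, with K\"ahler form $\omega(v,w)=\langle Jv,w\rangle$. Our curvature convention is $R(v,w)=[\nabla_v,\nabla_w]-\nabla_{[v,w]}$. Let $U$ be the identity component of the isometry group, with Haar probability measure $du$. Identify its Lie algebra $\fu$ with the Killing fields, and write $u\cdot X$ for the adjoint action. We use the following standard facts; see \cite{h}.

\begin{itemize}
\item[(i)] The identity component $G$ of the group of biholomorphisms is the complexification of $U$. It acts real analytically, and $G=U\exp(J\fu)$.
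\item[(ii)] The holonomy algebra $\fk_x\subset\mathfrak{so}(T_xM)$ contains $J$ and every $R(v,w)$, and its elements commute with $J$. For $X\in\fu$ we have $(\nabla X)_x\in\fk_x$. Every element of $\fk_x$ arises in this way from some $X$ with $X(x)=0$, and then $\nabla^2X$ vanishes at $x$.
\item[(iii)] The Killing fields vanishing at $x$ generate a connected complex subgroup $L_x\subset G$ which fixes $x$. The spaces $T_xM_i$ are irreducible and pairwise inequivalent holomorphic representations of $L_x$.
\item[(iv)] Every $U$-invariant form on $M$ is harmonic.
\end{itemize}

A varifold of codimension two is a finite Borel measure $V$ on the bundle of unoriented real $(2m-2)$-planes $P\subset T_xM$. For a diffeomorphism $\phi$,
$$\MM(\phi_\#V)=\int \mathrm{Jac}_P\phi\;dV(P).$$
Its regular part is the set of points near which $V$ is a constant positive multiple of a smooth embedded submanifold.

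Our first lemma is the source of all the averaging identities below.

\begin{lemma}\label{forms}
For every $g\in G$,
$$\int_U (gu)^*\omega^{m-1}\,du=\omega^{m-1}.$$
\end{lemma}
\begin{proof}
The left side is $U$-invariant, and it is cohomologous to $\omega^{m-1}$ because $G$ is connected. Both sides are harmonic by (iv), so they are equal.
\end{proof}

\begin{lemma}\label{taylor}
Let $F:G\to\IR$ be real analytic, with
$$F(ug)=F(g)\quad\text{and}\quad\int_UF(gu)\,du\leq F(1)$$
for all $g\in G$ and $u\in U$. Suppose that for each $X\in\fu$ we have $F(\exp tJX)\geq F(1)$ when $|t|$ is small. Then $F$ is constant.
\end{lemma}
\begin{proof}
Set $\Phi(X)=F(\exp JX)-F(1)$. Since $F(gu)=F(u^{-1}gu)$, we have $\int_U\Phi(u\cdot X)\,du\leq0$. Suppose $\Phi\not\equiv0$, and let $\Phi_k$ be the first nonzero homogeneous term of its Taylor series at $0$. The last hypothesis gives $\Phi_k\geq0$ everywhere. The averaged inequality gives $\int_U\Phi_k(u\cdot X)\,du\leq0$ for every $X$. Hence $\Phi_k=0$, a contradiction. So $\Phi\equiv0$, and $F$ is constant by (i).
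\end{proof}

We also need a test for a real two-plane to be a complex line. Let $e_1,e_2$ be orthonormal over $\IR$ in a Hermitian vector space $(E,J)$, and set
$$z=e_1+Je_2,\qquad w=e_1-Je_2.$$
The plane spanned by $e_1$ and $e_2$ is complex if and only if $z=0$ or $w=0$. For any Hermitian form $b$ on $E$, linear in its first argument,
\begin{equation}\label{conf}
b(z,w)=b(e_1,e_1)-b(e_2,e_2)+2i\re b(e_1,e_2).
\end{equation}
Thus $b(z,w)=0$ exactly when $\re b$ restricts to a multiple of the metric on this plane.

\section{Codimension 2: Divisors and Hermitian Symmetric Spaces}

In this section $V$ is a varifold of codimension two in $M$. We deform it by the elements of $G$.

\subsection{A mean value inequality}

For $g\in G$, let $\langle\ ,\ \rangle_g$ denote the pullback of the metric by $g$, and also the dual metric on covectors. It is K\"ahler, with K\"ahler form $g^*\omega$. Set $D_g=g^*\omega^m/\omega^m$. Given a plane $P\subset T_xM$ of codimension two, choose an orthonormal basis $\alpha_1,\alpha_2$ of its annihilator in $T_x^*M$. Define a positive definite symmetric $2\times2$ matrix by
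$$B(g,P)_{ij}=D_g(x)\,\langle\alpha_i,\alpha_j\rangle_g.$$
Comparing the volume forms of the two metrics gives
\begin{equation}\label{jac}
\mathrm{Jac}_Pg=D_g(x)\,|\alpha_1\wedge\alpha_2|_g=\sqrt{\det B(g,P)}.
\end{equation}
On the other hand, $B$ is linear in $g^*\omega^{m-1}$, since
$$B(g,P)_{ij}\,\omega^m=-m\,\alpha_i\wedge(\alpha_j\circ J)\wedge g^*\omega^{m-1}.$$
Lemma \ref{forms} therefore yields
\begin{equation}\label{meanB}
\int_UB(gu,P)\,du=B(1,P)=I.
\end{equation}
Let $\lambda_1,\lambda_2$ be the eigenvalues of $B(g,P)$, and set
$$\delta(g,P)=\tfrac12\tr B-\sqrt{\det B}=\tfrac12\big(\sqrt{\lambda_1}-\sqrt{\lambda_2}\big)^2\geq0.$$
Integrating (\ref{jac}) and the trace of (\ref{meanB}) against $V$, we obtain the following.

\begin{proposition}\label{mean}
For every $g\in G$,
$$\MM(V)-\int_U\MM\big((gu)_\#V\big)\,du=\int_U\int\delta(gu,P)\,dV(P)\,du\geq0.$$
\end{proposition}

\begin{corollary}\label{scalar}
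If $V$ is stable, then $B(g,P)$ is a scalar matrix for every $g\in G$ and every $P$ in the support of $V$.
\end{corollary}
\begin{proof}
The Jacobian is real analytic in $(g,P)$, and $P$ ranges over a compact manifold. Hence $F(g)=\MM(g_\#V)$ is real analytic. By Proposition \ref{mean} and stability, $F$ satisfies the hypotheses of Lemma \ref{taylor}, so it is constant. The right side in Proposition \ref{mean} then vanishes for every $g$. Since $\delta$ is continuous and nonnegative, $\delta(g,P)=0$ on the support of $V$.
\end{proof}

\subsection{The isotropy group}

\begin{proposition}\label{iso}
Let $P\subset T_xM$ have codimension two, and suppose that $B(\ell,P)$ is scalar for all $\ell\in L_x$. Then $P$ is invariant under $\epsilon_1J_1\oplus\cdots\oplus\epsilon_rJ_r$ for some signs $\epsilon_i$.
\end{proposition}
\begin{proof}
Give $E=T_x^*M$ the complex structure $J\alpha=\alpha\circ J$, and let $h$ be its Hermitian product. The group $L_x$ acts holomorphically on $E$ by $\ell\alpha=\alpha\circ d\ell^{-1}$, and $\langle\alpha,\beta\rangle_\ell=\re h(\ell\alpha,\ell\beta)$. Put $z=\alpha_1+J\alpha_2$ and $w=\alpha_1-J\alpha_2$. By (\ref{conf}), the hypothesis says that
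$$h(\ell z,\ell w)=0\qquad\text{for all }\ell\in L_x.$$
The function $h(\ell z,\ell'w)$ is holomorphic in $\ell$ and antiholomorphic in $\ell'$. It vanishes on the diagonal and $L_x$ is connected, so it vanishes identically. Thus $z$ and $w$ generate orthogonal submodules of $E$.

By (iii), the submodule generated by a covector is the sum of those $T_x^*M_i$ in which it has a nonzero component. So for each $i$, either $z_i=0$ or $w_i=0$. Take $\epsilon_i=1$ if $z_i=0$, and $\epsilon_i=-1$ otherwise. Then $\bigoplus\epsilon_iJ_i$ maps $\alpha_1$ to $\alpha_2$. It therefore preserves the annihilator of $P$, and hence $P$.
\end{proof}

\subsection{Cycles}

\begin{proof}[Proof of Theorem \ref{thm1}]
The assertions about varifolds follow from Corollary \ref{scalar} and Proposition \ref{iso}.

Let $M$ be irreducible and $T$ a stable integral cycle of codimension two. Almost every tangent plane of $T$ is complex, with one orientation or the other, so $T$ has bidimension $(m-1,m-1)$. A closed locally rectifiable current of bidimension $(k,k)$ on a complex manifold is an integer combination of $k$-dimensional complex subvarieties. This is the theorem of Harvey and Shiffman \cite{hs}, in the form proved by Alexander \cite{a}. Hence $T$ is a divisor.

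Conversely, let $T=\sum n_iY_i$ with distinct irreducible hypersurfaces $Y_i$. Each $Y_i$ minimizes mass in its homology class, so
$$\MM(\phi_{t\#}T)=\sum|n_i|\,\MM(\phi_{t\#}Y_i)\geq\MM(T).\qedhere$$
\end{proof}

\section{The Second Variation}

We now assume only weak stability. Let $\Sigma$ be either a closed weakly stable immersed minimal submanifold of codimension two, or the regular part of a weakly stable varifold $V$ of codimension two. In the first case $V$ denotes the associated varifold.

Extend the metric, the curvature and the second fundamental form $\II$ complex multilinearly. Choose a local orthonormal normal frame $\nu_1,\nu_2$, and put $\nu=(\nu_1+i\nu_2)/\sqrt2$. Then $\langle\nu,\nu\rangle=0$ and $\langle\nu,\bar\nu\rangle=1$. Define a symmetric endomorphism $A$ of $TM\otimes\IC$ along $\Sigma$ by
$$\langle Ay,y'\rangle=\langle\II(y,y'),\nu\rangle\quad\text{for tangent }y,y',\qquad A\nu=A\bar\nu=0.$$
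Let $\fs_x=(J\fk_x)\otimes\IC$. These spaces form a parallel bundle $\fs$ of symmetric endomorphisms, and $\Id\in\fs$ by (ii).

\subsection{Null directions}

\begin{proposition}\label{null}
At every point $x\in\Sigma$, and for every $S\in\fs_x$,
\begin{align}
\langle S\nu,\nu\rangle&=0,\label{a}\\
\tr(AS)&=0.\label{b}
\end{align}
\end{proposition}
\begin{proof}
For $X\in\fu$ let $S_X=\nabla(JX)$. This is a section of $\fs$, and the Lie derivative of the metric along $JX$ is $2S_X$. So at $t=0$ the derivative of $B(\exp tJX,P)$ is a scalar matrix minus twice the restriction of $S_X$ to $P^\perp$. It follows that
$$\delta(\exp tJX,P)=2t^2|\langle S_X\nu,\nu\rangle|^2+O(t^3).$$
Let $\mathcal Q$ be the second variation of mass, a quadratic form on vector fields. Apply Proposition \ref{mean} with $g=\exp tJX$, using $B(gu,P)=B(u^{-1}gu,P)$, and compare the coefficients of $t^2$:
$$\int_U\mathcal Q(J(u\cdot X))\,du=-4\int_U\int|\langle S_{u\cdot X}\nu,\nu\rangle|^2\,dV\,du.$$
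Since $\mathcal Q\geq0$, both integrands vanish. This proves (\ref{a}), and shows that $\mathcal Q(JX)=0$.

A null vector of a nonnegative quadratic form lies in its kernel. Pairing $JX$ with variations compactly supported in $\Sigma$, we see that $(JX)^\perp$ satisfies the Jacobi equation on $\Sigma$. Now fix $x$, take $X$ with $X(x)=0$, and choose $\nu$ parallel in the normal bundle at $x$. Both $JX$ and $\nabla^2(JX)$ vanish at $x$, and $\Sigma$ is minimal. The Jacobi equation at $x$ thus reduces to
$$0=\Delta_\Sigma\langle JX,\nu\rangle=2\sum_i\langle\nabla_{e_i}(JX),\nabla_{e_i}\nu\rangle=-2\tr(AS_X),$$
where $\{e_i\}$ is an orthonormal basis of $T_x\Sigma$. By (ii) these $S_X$ span $\fs_x$.
\end{proof}

The Jacobi equation (\ref{b}) is an analogue for submanifolds of the Hua equations on a bounded symmetric domain. The distinction between $p=q$ and $p\ne q$ in the next section parallels the distinction between tube and non-tube domains in that theory \cite{jk,bv}, although we use none of its results.

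\begin{lemma}\label{kernel}
For every $S\in\fs_x$ we have $AS\nu=0$ and $R(S\nu,\nu)=0$.
\end{lemma}
\begin{proof}
Extend $S$ to a section of $\fs$ which is parallel at $x$, and take $\nu$ normally parallel at $x$. Differentiating (\ref{a}) along a tangent vector $y$ gives $\langle S\nu,Ay\rangle=0$. This is the first assertion.

For the second, write $S=Jk$ and $k'=R(y,y')$, where $y,y'$ are arbitrary. The endomorphisms $J,k,k'$ are skew, and $J$ commutes with the other two. Hence
$$\langle R(S\nu,\nu)y,y'\rangle=\langle k'Jk\nu,\nu\rangle=\tfrac12\langle J[k',k]\nu,\nu\rangle,$$
which vanishes by (\ref{a}).
\end{proof}

\subsection{A quadratic identity}

For a symmetric endomorphism $S$, define a symmetric endomorphism $\hat S$ by
$$\hat Sv=\sum_IR(v,E_I)SE_I,$$
where $\{E_I\}$ is a real orthonormal basis of $T_xM$.

\begin{proposition}\label{quad}
Let $S,S'\in\fs_x$, with $\langle S'\nu,\bar\nu\rangle=0$. Then
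\begin{equation}\label{star}
\tr(SAS'A)=-\langle\hat S\nu,S'\nu\rangle.
\end{equation}
\end{proposition}
\begin{proof}
Extend $S$ and $S'$ to sections of $\fs$ which are parallel at $x$. Take $\nu$ normally parallel at $x$, and a tangent frame $\{e_i\}$ parallel in $T\Sigma$ at $x$. Set
$$\varphi=\langle S'\nu,\bar\nu\rangle,\qquad d=S'\nu-\varphi\nu.$$
By (\ref{a}) the field $d$ is tangent to $\Sigma$, and by Lemma \ref{kernel} it satisfies $Ad=0$ near $x$. Since $\varphi(x)=0$, we have $\nabla_yd=-S'Ay-(y\varphi)\nu$ at $x$. Differentiating $Ad=0$ on $\Sigma$ gives $(\nabla_yA)d=AS'Ay$. The Codazzi equation now reads
\begin{equation}\label{cod}
\langle(\nabla_dA)y,y'\rangle=\langle AS'Ay,y'\rangle+\rho(y,y'),\qquad\rho(y,y'):=\langle R(d,y)y',\nu\rangle.
\end{equation}

Next we differentiate (\ref{b}), written as $\sum\langle Ae_i,e_j\rangle\langle Se_i,e_j\rangle=0$, along $d$. This gives
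$$0=\sum_{i,j}\langle(\nabla_dA)e_i,e_j\rangle\langle Se_i,e_j\rangle+2\sum_i\langle S\,\II(d,e_i),Ae_i\rangle.$$
Since $Ad=0$, the vector $\II(d,e_i)$ is a multiple of $\nu$. The last sum therefore vanishes by Lemma \ref{kernel}. With (\ref{cod}) we get
\begin{equation}\label{almost}
0=\tr(SAS'A)+\sum_{i,j}\rho(e_i,e_j)\langle Se_i,e_j\rangle.
\end{equation}

It remains to replace the tangent frame in (\ref{almost}) by a frame of $T_xM$. Regard $\rho$ as a bilinear form on $T_xM\otimes\IC$. At $x$ we have $d=S'\nu$, so $R(d,\nu)=0$ by Lemma \ref{kernel}. By the first Bianchi identity, $\rho$ is then symmetric. Clearly $\rho(\,\cdot\,,\nu)=0$. Moreover
$$\rho(\bar\nu,S\nu)=\langle R(S\nu,\nu)d,\bar\nu\rangle=0.$$
The projection onto the normal space is $\nu\otimes\bar\nu+\bar\nu\otimes\nu$. So the terms that are added when we pass to a full frame are multiples of $\rho(\nu,\,\cdot\,)$, of $\rho(\bar\nu,S\nu)$, and of $\rho(\bar\nu,\bar\nu)\langle S\nu,\nu\rangle$. All of these vanish. The sum in (\ref{almost}) thus equals
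$$\sum_I\rho(E_I,SE_I)=\langle\hat Sd,\nu\rangle=\langle\hat S\nu,S'\nu\rangle.\qedhere$$
\end{proof}

In the next two sections we show that (\ref{a}), (\ref{b}) and (\ref{star}) force the normal plane at $x$ to be complex. This will prove Theorem \ref{thm2}.

\section{Grassmannians}

Let $M=Gr(p,q)$. Identify $T_xM$ with the complex $p\times q$ matrices, and scale the metric so that
\begin{equation}\label{curv}
\langle v,w\rangle=\re\tr(vw^*),\qquad R(v,w)y=vw^*y+yw^*v-wv^*y-yv^*w.
\end{equation}
The space $J\fk_x$ is spanned by the operators
$$S_av=av,\qquad S^bv=vb,$$
where $a$ and $b$ are Hermitian matrices of sizes $p$ and $q$.

To compute $\hat S_a$ and $\hat S^b$, use the real basis consisting of the matrix units $E$ and their multiples $\sqrt{-1}\,E$. The last two terms of (\ref{curv}) contain the basis vector twice without conjugation, so they cancel in the sum. The first two terms give
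\begin{equation}\label{hats}
\hat S_a=2q\,S_a+2(\tr a)\Id,\qquad\hat S^b=2p\,S^b+2(\tr b)\Id.
\end{equation}

\begin{theorem}\label{grass}
If $p\neq q$, then $\Sigma$ is a complex hypersurface of $Gr(p,q)$.
\end{theorem}
\begin{proof}
Fix $x\in\Sigma$, and put
$$S=S_a-\langle S_a\nu,\bar\nu\rangle\Id,\qquad S'=S^b-\langle S^b\nu,\bar\nu\rangle\Id.$$
Proposition \ref{quad} applies to this pair in either order. The left side of (\ref{star}) is symmetric in $S$ and $S'$. By (\ref{hats}) and (\ref{a}), the two right sides are $-2q\langle S_a\nu,S^b\nu\rangle$ and $-2p\langle S_a\nu,S^b\nu\rangle$. Since $p\ne q$,
$$\langle S_aS^b\nu,\nu\rangle=0\qquad\text{for all Hermitian }a,b.$$

The operators $v\mapsto avb$ span, over $\IR$, all Hermitian operators on $T_xM$. So the real part of every Hermitian form on $T_xM$ restricts to a multiple of the metric on the normal plane. By (\ref{conf}), every Hermitian form vanishes on the pair $z=\nu_1+J\nu_2$, $w=\nu_1-J\nu_2$. This forces $z=0$ or $w=0$. Hence the normal plane, and with it $T_x\Sigma$, is complex.
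\end{proof}

\section{Quadrics}

Let $M=Q^n$, the Grassmannian of oriented two-planes in $\IR^{n+2}$. Identify $T_xM$ with $\IR^2\otimes\IR^n$, the real $2\times n$ matrices. The metric and curvature are again given by (\ref{curv}), and $J=j\otimes1$, where $j$ is the rotation by $\pi/2$. The space $\fs_x$ is spanned by $\Id$ and the operators $j\otimes k$, $k\in\mathfrak{so}(n,\IC)$.

For $S=j\otimes k$, sum (\ref{curv}) over the matrix units. The first two terms contribute multiples of $\tr j$ and $\tr k$, which vanish. Each of the last two contributes $S$. Hence
\begin{equation}\label{hatq}
\hat S=2S.
\end{equation}

\begin{theorem}\label{quadric}
If $n\geq3$, then $\Sigma$ is a complex hypersurface of $Q^n$.
\end{theorem}
\begin{proof}
Suppose that the normal plane at some $x\in\Sigma$ is not complex. Choose $\xi\in\IC^2$ with $j\xi=i\xi$ and $\langle\xi,\bar\xi\rangle=1$. Then
$$\nu=\xi\otimes a+\bar\xi\otimes b$$
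with $a,b\in\IC^n$ both nonzero. Equation (\ref{a}) gives $\langle a,b\rangle=0$, and $\langle ka,b\rangle=0$ for all skew $k$. So $b$ is a multiple of $a$, and $a$ is null. We may therefore write
$$\nu=c\otimes e,\qquad\langle c,c\rangle=1,\qquad\langle e,e\rangle=0.$$
Put $c'=jc$, so that $c,c'$ is an orthonormal basis of $\IC^2$ and $jc'=-c$. Put $e'=\bar e/\langle e,\bar e\rangle$. Let $f_1,\dots,f_{n-2}$ be a real orthonormal basis of the orthogonal complement of $e$ and $\bar e$.

Since $\mathfrak{so}(n,\IC)e=e^\perp$, the vectors $S\nu$, $S\in\fs_x$, fill the space $\IC\nu\oplus(c'\otimes e^\perp)$. By Lemma \ref{kernel}, $A$ vanishes on this space. Thus $A$ is a symmetric tensor over its orthogonal complement, which has the basis
$$w_*=\nu,\qquad w_0=c'\otimes e,\qquad w_s=c\otimes f_s\quad(1\leq s\leq n-2).$$
Write $A=\sum A^{\kappa\lambda}w_\kappa\otimes w_\lambda$. Define $k_s$ and $S_s$ by
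$$k_sy=\langle y,e'\rangle f_s-\langle y,f_s\rangle e',\qquad S_s=j\otimes k_s.$$
Among the basis vectors above, the only nonzero products $\langle w_\kappa,w_\lambda\rangle$ are $\langle w_s,w_s\rangle=1$. The only nonzero products $\langle S_sw_\kappa,w_\lambda\rangle$ are
$$\langle S_sw_0,w_s\rangle=\langle S_sw_s,w_0\rangle=-1.$$
Applying (\ref{b}) to $\Id$ and to $S_s$, we find
\begin{equation}\label{traces}
\sum_{s=1}^{n-2}A^{ss}=0,\qquad A^{0s}=0.
\end{equation}
Consequently
$$\tr(S_sAS_sA)=2A^{00}A^{ss}+2(A^{0s})^2=2A^{00}A^{ss}.$$

On the other hand, $S_s\nu=c'\otimes f_s$. This vector is orthogonal to $\bar\nu$, and $\langle S_s\nu,S_s\nu\rangle=1$. So (\ref{star}) and (\ref{hatq}) give $\tr(S_sAS_sA)=-2$. Hence $A^{00}A^{ss}=-1$ for each $s$. Summing over $s$ and using (\ref{traces}), we get $n-2=0$, a contradiction.
\end{proof}

Theorems \ref{grass} and \ref{quadric} together prove Theorem \ref{thm2}.

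\section{Harmonic Maps}

Let $M$ be irreducible, and let $f:M\to N$ be smooth. Define a real $(1,1)$-form by
$$\beta_f(v,w)=\tfrac12\big(\langle df(Jv),df(w)\rangle-\langle df(v),df(Jw)\rangle\big).$$
It does not depend on the metric of $M$. The energy $\mathcal E$ of $f\circ g^{-1}$ is the energy of $f$ for the K\"ahler form $g^*\omega$, so
$$F(g):=\mathcal E(f\circ g^{-1})=\frac1{(m-1)!}\int_M\beta_f\wedge g^*\omega^{m-1}.$$

\begin{proof}[Proof of Theorem \ref{thm3}]
The function $F$ is real analytic, and $F(ug)=F(g)$. By Lemma \ref{forms}, $\int_UF(gu)\,du=F(1)$. Since $F$ has a local minimum at $1$, Lemma \ref{taylor} shows that it is constant. For $g$ near $1$, the map $f\circ g^{-1}$ then lies in the interior of the neighborhood where $f$ minimizes, and has the same energy as $f$. So it is harmonic. Equivalently, $f$ is harmonic for $g^*\omega$.

Let $H$ be the $(1,1)$ part of $\nabla df$. It is the same for all K\"ahler metrics on $M$, and its trace is a multiple of the tension field. Fix $x$ and a unitary basis $\{\varepsilon_a\}$ of $T_x^{1,0}M$. Taking $g=\ell^{-1}$ with $\ell\in L_x$ near $1$, we obtain
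$$\sum_aH(\ell\varepsilon_a,\overline{\ell\varepsilon_a})=0.$$
As in Proposition \ref{iso}, it follows that $\sum_aH(\ell\varepsilon_a,\overline{\ell'\varepsilon_a})=0$ for all $\ell,\ell'\in L_x$. The representation $T_x^{1,0}M$ is irreducible, so by Burnside's theorem $L_x$ spans its endomorphism algebra. Hence $H=0$ at $x$, and $f$ is pluriharmonic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a} H. Alexander, \emph{Holomorphic chains and the support hypothesis conjecture}, J. Amer. Math. Soc. \textbf{10} (1997), 123--138.

\bibitem{bv} N. Berline and M. Vergne, \emph{\'Equations de Hua et noyau de Poisson}, Lecture Notes in Math. \textbf{880}, Springer, 1981, 1--51.

\bibitem{bbbr} D. Burns, F. Burstall, P. de Bartolomeis and J. Rawnsley, \emph{Stability of harmonic maps of K\"ahler manifolds}, J. Differential Geom. \textbf{30} (1989), 579--594.

\bibitem{gmm} H. Gluck, D. Mackenzie and F. Morgan, \emph{Volume-minimizing cycles in Grassmann manifolds}, Duke Math. J. \textbf{79} (1995), 335--404.

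\bibitem{hs} R. Harvey and B. Shiffman, \emph{A characterization of holomorphic chains}, Ann. of Math. \textbf{99} (1974), 553--587.

\bibitem{h} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem{jk} K. Johnson and A. Kor\'anyi, \emph{The Hua operators on bounded symmetric domains of tube type}, Ann. of Math. \textbf{111} (1980), 589--608.

\bibitem{ls} H. B. Lawson and J. Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. \textbf{98} (1973), 427--450.

\bibitem{o} Y. Ohnita, \emph{On pluriharmonicity of stable harmonic maps}, J. London Math. Soc. \textbf{35} (1987), 563--568.

\bibitem{rl} A. Ramirez-Luna, \emph{Stable submanifolds in the product of projective spaces}, arXiv preprint.

\bibitem{s} M. Stern, \emph{Geometry of minimal energy Yang--Mills connections}, J. Differential Geom. \textbf{86} (2010), 163--188.

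\bibitem{t} M. Takeuchi, \emph{Stability of certain minimal submanifolds of compact Hermitian symmetric spaces}, T\^ohoku Math. J. \textbf{36} (1984), 293--314.

\bibitem{tu} F. Torralbo and F. Urbano, \emph{On stable compact minimal submanifolds}, Proc. Amer. Math. Soc. \textbf{142} (2014), 651--658.

\end{thebibliography}

\end{document}
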